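\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\begin{document}

\title{Probing a new electron--proton force using the mean inner potential of neutral matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrogen spectroscopy limits the strength $g_eg_p$ of a new Yukawa force between electrons and protons. At low mediator masses this limit matters most for a kinetically mixed vector boson, which has been thought to escape force measurements on neutral bodies. We show that it does not escape them. A neutral solid sources such a boson in proportion to its mean inner potential, and the resulting force passes through electrostatic shields. Published short-range force measurements then give $|g_eg_p|<3.9\times10^{-11}$ at a mass of 4.1~meV, almost five orders of magnitude below the spectroscopic bound. The gain is about a factor of ten or more at every mass from 4~meV to 0.2~eV. Like the spectroscopic bounds, and unlike the stronger limits from stars and photon regeneration, these results do not require the production of real bosons.
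\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A light boson coupled to electrons and protons would add a Yukawa term to Coulomb's law and displace the levels of hydrogen \cite{Karshenboim,JaeckelRoy}. Jones, Potvliege and Spannowsky \cite{JPS} fitted the hydrogen data with such a term included. They found $|g_eg_p|<10^{-11}$ for masses from 10~eV to 1~keV. Later analyses have added other atoms and molecules \cite{Delaunay2023,Potvliege2025}. The most recent one \cite{DKS} also includes the new measurement of the 2s--6p interval \cite{Maisenbacher}.

For a vector boson that mixes kinetically with the photon \cite{Holdom}, all these bounds weaken as $1/m^2$ once the range of the force exceeds the size of the largest state measured. The new force then does little more than rescale the fine structure constant. For most other bosons, force measurements on macroscopic bodies take over at these ranges. Ref.~\cite{JPS} singles out kinetic mixing as a case in which they do not, on the grounds that an atom carries no net charge under the new force.

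In this paper we show that zero net charge is not enough. Outside a spherical neutral atom a Coulomb field vanishes, but a Yukawa field does not. The residual fields of all the atoms in a solid have the same sign. Their sum is fixed by the mean inner potential, which was introduced by Bethe \cite{Bethe} and is measured by electron diffraction and holography. Searches for non-Newtonian gravity are therefore also null tests of Coulomb's law, with a built-in source of some 20~V.

The closest earlier work uses applied voltages. Experiments with concentric shells \cite{Cavendish} are most sensitive at ranges near 10~cm, far longer than those considered here. Kroff and Malta \cite{Kroff} reached sub-micron ranges using the force on a biased sphere, a method limited by the relative accuracy of the force measurement. We are not aware of an earlier use of the inner potential for this purpose (see Ref.~\cite{CaputoEssig} for a review).

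Our results improve on tests of the static force, the class to which spectroscopy belongs. For a long-lived boson with no other interactions, photon regeneration \cite{ALPS} and solar energy loss \cite{Solar} give stronger limits. Those limits depend on how real bosons propagate or are produced in stars, which is the usual reason for seeking static bounds as well \cite{JaeckelRoy,JPS}.

Section~\ref{sec:param} defines the model and Section~\ref{sec:force} derives the force between neutral bodies. Section~\ref{sec:current} obtains bounds on new physics (NP) from published data. Section~\ref{sec:scope} considers how they could be tightened, and Section~\ref{sec:conc} concludes.

\section{Parametrisation of new physics}
\label{sec:param}

A vector boson of mass $m$, with couplings $g_i$ and $g_j$ to two particles, produces the potential
\begin{equation}
V_{ij}(r)=\hbar c\,g_ig_j\,Y(r),\qquad Y(r)=\frac{e^{-\mu r}}{4\pi r},
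\end{equation}
where $\mu=1/\lambda=mc/\hbar$. For kinetic mixing of strength $\chi$, the couplings are proportional to electric charge. Thus $g_e=-g_p$, $g_n=0$ and
\begin{equation}
g_eg_p=-4\pi\alpha\chi^2=-0.0917\,\chi^2 .
\label{eq:gchi}
\end{equation}
In terms of the electric charge density $\hat\rho$, the addition to the Hamiltonian is
\begin{equation}
\delta H=\frac{\chi^2}{2\epsilon_0}\iint \hat\rho({\bf x})\,Y(|{\bf x}-{\bf y}|)\,\hat\rho({\bf y})\,d^3x\,d^3y .
\label{eq:dH}
\end{equation}
We use SI units but quote masses in eV. Other ratios of the couplings are treated at the end of Section~\ref{sec:bounds}.

Below 1~eV, the best spectroscopic bound on $\chi$ comes from comparing circular Rydberg states with low-lying states \cite{Karshenboim,JPS}. With current data it is, at two standard deviations,
\begin{equation}
\chi^2<6\times10^{-10}\,(1~{\rm eV}/m)^2
\label{eq:Hbound}
\end{equation}
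(Appendix~\ref{app:H}). This is the benchmark for our results.

\section{New physics forces between neutral bodies}
\label{sec:force}

\subsection{A single atom}

For $|{\bf y}|<|{\bf x}|$, the average of $Y(|{\bf x}-{\bf y}|)$ over the directions of ${\bf y}$ is $Y(x)\sinh(\mu y)/(\mu y)$. Seen from outside, a spherical neutral atom with $Z$ electrons therefore acts as a point charge
\begin{equation}
Q=e\sum_{i=1}^Z\left\langle1-\frac{\sinh\mu r_i}{\mu r_i}\right\rangle
\simeq-\frac{e\mu^2}{6}\sum_{i=1}^Z\langle r_i^2\rangle .
\end{equation}
This charge is negative for every atom. A number density $N$ of independent atoms has the effective charge density
\begin{equation}
NQ=-\epsilon_0\mu^2V_0,\qquad
V_0=\frac{eN}{6\epsilon_0}\sum_i\langle r_i^2\rangle .
\label{eq:Bethe}
\end{equation}
The second expression is Bethe's formula for the mean inner potential. We now derive the force without assuming independent atoms, and with the conducting shields included.

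\subsection{Solids and shields}

Consider the free energy ${\cal F}$ of the whole apparatus at fixed positions of the test bodies. To first order in $\chi^2$, it changes by $\langle\delta H\rangle$ evaluated in the unperturbed state. Charges in the conductors do rearrange in response to the new force. However, the unperturbed free energy is stationary, so this affects ${\cal F}$ only at order $\chi^4$.

We split $\langle\hat\rho\hat\rho\rangle$ into the product of the mean densities and a correlation term. The latter is discussed in Section~\ref{sec:theory}. The mean density is $\langle\hat\rho\rangle=-\epsilon_0\nabla^2\phi$, where $\phi$ is the ordinary microscopic electrostatic potential. Since the Fourier transform of $Y$ is $1/(k^2+\mu^2)$, the mean density contributes
\begin{equation}
\delta{\cal F}=\frac{\chi^2\epsilon_0}{2}\int\frac{d^3k}{(2\pi)^3}\,
\frac{k^4}{k^2+\mu^2}\,|\tilde\phi({\bf k})|^2 .
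\end{equation}
The identity $k^4/(k^2+\mu^2)=k^2-\mu^2+\mu^4/(k^2+\mu^2)$ turns this into
\begin{align}
\delta{\cal F}={}&\frac{\chi^2\epsilon_0}{2}\int\left(|\nabla\phi|^2-\mu^2\phi^2\right)d^3x\nonumber\\
&+\frac{\chi^2\epsilon_0\mu^4}{2}\iint\phi({\bf x})\,Y\,\phi({\bf y})\,d^3x\,d^3y .
\label{eq:split}
\end{align}

In each experiment used below, a conducting shield separates a detector at position $X_1$ from a source at position $X_2$. The signal is the part of the force on the detector that varies with $X_2$. It can only come from terms of ${\cal F}$ that depend on both positions.

Write $\phi=\phi_0+\phi_1+\phi_2$, the three terms being supported in the shield, on the detector side and on the source side. Ordinary electrostatic shielding makes $\phi_1$ independent of $X_2$ and $\phi_2$ independent of $X_1$, while $\phi_0$ is fixed. The first line of Eq.~(\ref{eq:split}) is local, so it is a function of $X_1$ plus a function of $X_2$. The only term that depends on both is
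\begin{equation}
E_{12}=\chi^2\epsilon_0\mu^4\iint\phi_1({\bf x})\,Y\,\phi_2({\bf y})\,d^3x\,d^3y .
\label{eq:main}
\end{equation}
The two sides thus interact as if they carried Yukawa charge densities $-\epsilon_0\mu^2\phi_i$, in agreement with Eq.~(\ref{eq:Bethe}). The material of the shield does not attenuate this interaction.

Since $\lambda$ is much larger than the lattice spacing, $\phi$ may be replaced in each material by its spatial average $U$. Adding a constant to $\phi_i$ throughout its own side changes $E_{12}$ by a term independent of $X_i$. Only differences of $U$ therefore matter. We set $U=0$ in the vacuum next to the gold-coated surfaces. Equality of the Fermi levels then gives, for a material with work function $W$,
\begin{equation}
U=V_0+(W_{\rm Au}-W)/e .
\label{eq:U}
\end{equation}
Here $V_0$ is the actual mean inner potential of the solid, including the effects of bonding and of the surface dipole.

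As a check, take two half-spaces separated by a gap $s$. Eq.~(\ref{eq:main}) gives the energy per unit area
\begin{equation}
E_{12}/A=\tfrac12\chi^2\epsilon_0\,\mu\,U_1U_2\,e^{-\mu s}.
\label{eq:plates}
\end{equation}
Alternatively, a potential step $U_i$ is a dipole layer of strength $\epsilon_0U_i$. The first layer produces the Yukawa potential $-\tfrac12\chi^2U_1e^{-\mu z}$ at a distance $z$ outside it. The energy of the second layer in this potential is again Eq.~(\ref{eq:plates}). The force is repulsive.

\subsection{Relation to tests of gravity}

Short-range tests of gravity constrain the coefficient $\alpha_G$ of a potential $-\alpha_GGm_1m_2e^{-r/\lambda}/r$. For mass densities $\varrho_i$, the corresponding energy is $-4\pi G\alpha_G\iint\varrho_1Y\varrho_2$.

Suppose that each test body is a pattern of two media, one of which may be vacuum, with contrasts $\Delta\varrho_i$ and $\Delta U_i$. This energy and Eq.~(\ref{eq:main}) then contain the same geometrical integral. The signals coincide at every position of the bodies if
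\begin{equation}
\chi^2=-\alpha_G\,\frac{4\pi G\lambda^4}{\epsilon_0}\,
\frac{\Delta\varrho_1\Delta\varrho_2}{\Delta U_1\Delta U_2},
\label{eq:map}
\end{equation}
where $4\pi G/\epsilon_0=94.7$ in SI units. A published limit on negative $\alpha_G$ is therefore a limit on $\chi^2$ at the same confidence level. No new fit is needed, and the original treatment of systematic errors carries over.

\section{NP bounds based on current force measurements}
\label{sec:current}

\subsection{Existing data}

We use only limits that are quoted numerically in the literature. All are at the 95\% confidence level.

Tan \emph{et al.}\ \cite{Tan} measured the torque between tungsten plates and found $|\alpha_G|\le1$ at $\lambda=48~\mu$m. Long \emph{et al.}\ \cite{Long} used tungsten oscillators and found $\alpha_G>-5.6\times10^3$ at $\lambda=20~\mu$m. Geraci \emph{et al.}\ \cite{Geraci} placed a gold mass above alternating gold and silicon bars and found $|\alpha_G|<1.4\times10^4$ at $\lambda=10~\mu$m.

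For shorter ranges we use the experiment of Chen \emph{et al.}\ \cite{Chen}. Their detector was a sapphire sphere of radius $R=149.3~\mu$m, coated with 10~nm of chromium and $t=0.25~\mu$m of gold. The source was a rotating ring of gold and silicon sectors of depth $D=2.10~\mu$m, buried under $d=0.16~\mu$m of metal. The ring had 300 periods at a radius of about 7.5~mm, which gives a wave number $q=0.040~\mu{\rm m}^{-1}$.

From these data, Ref.~\cite{KM} quotes a limit of 0.09~fN on the difference between the forces above gold and above silicon, at a gap $z=0.40~\mu$m. That value was read from a figure. We therefore double it and apply it to the amplitude $F_1$ of the first harmonic, which is smaller than the full difference:
\begin{equation}
F_1<0.18~{\rm fN}.
\label{eq:Fmax}
\end{equation}

\subsection{Theoretical uncertainty}
\label{sec:theory}

The main uncertainty is in the inner potentials, whose reported values can differ by several volts \cite{Auslender2024}. We choose each value so as to reduce the predicted signal.

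For tungsten, electron diffraction gives $V_0=23.4$~V \cite{Reimer}. The values tabulated for gold in the same source run from 21 to 27~V, and Eq.~(\ref{eq:Bethe}) with free-atom data \cite{Doyle} gives 30~V. We take
\begin{equation}
U_{\rm W}=U_{\rm Au}=21~{\rm V}.
\label{eq:Umetal}
\end{equation}

Crystalline and amorphous silicon have $V_0\approx12$--12.5~V \cite{Silicon}, and sapphire has $V_0=16.9$~V \cite{Auslender2019}. In Eq.~(\ref{eq:U}) we allow the Fermi level to lie anywhere in the band gap. The last term is then at most about $+1.5$~V for silicon and at least about $-5$~V for sapphire. We take
\begin{equation}
U_{\rm Si}=14~{\rm V},\qquad U_{\rm sap}=12~{\rm V},
\label{eq:Uother}
\end{equation}
and count the thin chromium layer on the sphere as sapphire. Eq.~(\ref{eq:Uother}) assumes that the buried materials are in electrical equilibrium with the metal around them. The tungsten results involve no such buried pattern.

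Three smaller effects remain. First, the potential in the vacuum gaps is not exactly zero. By the maximum principle it is bounded by the contact and patch potentials of the surrounding surfaces. These are of order 1~V or less, within the margin allowed for tungsten, and at the millivolt level in Ref.~\cite{Chen}.

Second, the test bodies contain other materials. The glass supports in Ref.~\cite{Tan} lie behind about 0.2~mm of tungsten and are weighted by roughly $e^{-4}$. Sub-micron coatings matter only in the ratio of their thickness to $\lambda$. Both are corrections of a few percent at most to Eq.~(\ref{eq:map}).

Third, we omitted the correlation term in $\langle\delta H\rangle$. Correlations within one side of the shield give no signal. Correlations between the two sides give a correction of relative order $\chi^2$ to the part of the Casimir force that leaks through the shield. That leakage is itself below the experimental sensitivity.

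\subsection{Bounds based on existing data}
\label{sec:bounds}

\begin{table}[t]
\caption{Upper bounds for kinetic mixing, at the 95\% confidence level for the potentials of Eqs.~(\ref{eq:Umetal}) and (\ref{eq:Uother}). The first three rows follow from Eq.~(\ref{eq:map}) and the others from Eq.~(\ref{eq:curve}). The gain is the spectroscopic bound (\ref{eq:Hbound}) divided by the new bound.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Data & $m$ (meV) & $K$ & $\chi^2$ & $|g_eg_p|$ & Gain\\ \hline
\cite{Tan}    & 4.1  & --    & $4.3\times10^{-10}$ & $3.9\times10^{-11}$ & $8\times10^4$\\
\cite{Long}   & 9.9  & --    & $7.2\times10^{-8}$  & $6.6\times10^{-9}$  & 86\\
\cite{Geraci} & 19.7 & --    & $3.0\times10^{-8}$  & $2.7\times10^{-9}$  & 52\\
\cite{Chen}   & 20   & 0.812 & $1.5\times10^{-7}$  & $1.3\times10^{-8}$  & 10\\
\cite{Chen}   & 30   & 2.50  & $4.7\times10^{-8}$  & $4.3\times10^{-9}$  & 14\\
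\cite{Chen}   & 50   & 8.21  & $1.4\times10^{-8}$  & $1.3\times10^{-9}$  & 17\\
\cite{Chen}   & 100  & 29.0  & $3.8\times10^{-9}$  & $3.5\times10^{-10}$ & 16\\
\cite{Chen}   & 200  & 66.7  & $1.6\times10^{-9}$  & $1.4\times10^{-10}$ & 10\\
\cite{Chen}   & 400  & 90.1  & $1.0\times10^{-9}$  & $9.5\times10^{-11}$ & 3.6\\
\cite{Chen}   & 600  & 79.2  & $1.1\times10^{-9}$  & $1.0\times10^{-10}$ & 1.5
\end{tabular}
\end{ruledtabular}
\end{table}

We take densities of $19\,300~{\rm kg\,m^{-3}}$ for tungsten and gold and $2330~{\rm kg\,m^{-3}}$ for silicon. For Ref.~\cite{Tan}, Eq.~(\ref{eq:map}) gives
\begin{equation}
\chi^2<94.7\,(48\times10^{-6})^4\left(\frac{19\,300}{21}\right)^2<4.3\times10^{-10}
\label{eq:best}
\end{equation}
at $m=4.1$~meV. Equivalently, $\chi<2.1\times10^{-5}$ and $|g_eg_p|<3.9\times10^{-11}$. At the same mass, spectroscopy gives only $\chi^2<3.6\times10^{-5}$. Table~\ref{tab:bounds} lists the corresponding results for Refs.~\cite{Long,Geraci}.

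Two independent torsion experiments support Eq.~(\ref{eq:best}). They reach $|\alpha_G|=1$ at $56~\mu$m with molybdenum \cite{Kapner} and at $38.6~\mu$m with platinum set in glue \cite{Lee}. Using the densities of the two metals, Eq.~(\ref{eq:map}) gives $\chi^2<2.4\times10^{-10}(20~{\rm V}/\Delta U)^2$ in both cases, at 3.5 and 5.1~meV respectively. We leave them out of the table because we have not adopted values of $\Delta U$ for these materials.

The sphere of Ref.~\cite{Chen} is layered, so we integrate Eq.~(\ref{eq:main}) directly. Appendix~\ref{app:sphere} shows that
\begin{equation}
F_1\ge2\chi^2\epsilon_0\,(U_{\rm Au}-U_{\rm Si})\,U_t\,K ,
\label{eq:F1}
\end{equation}
where, with $\kappa=(\mu^2+q^2)^{1/2}$,
\begin{align}
U_t&=U_{\rm Au}-(U_{\rm Au}-U_{\rm sap})\,e^{-\mu t},\\
K&=\frac{\mu}{\kappa}(\mu R-1)\,e^{-(\kappa-\mu)R-\kappa(z+d)}\,(1-e^{-\kappa D}).
\end{align}
Together with Eq.~(\ref{eq:Fmax}), this gives a bound for every $m\ge20$~meV:
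\begin{equation}
\chi^2<\frac{1.45\times10^{-6}~{\rm V}}{U_t\,K}.
\label{eq:curve}
\end{equation}
It is tighter than Eq.~(\ref{eq:Hbound}) up to $m\approx0.7$~eV.

The masses between the first three rows of the table are also covered. The published limits on $|\alpha_G|$ decrease with $\lambda$ over these intervals, so the second and third rows extend to lower masses with a loss of at most $m^{-4}$. Even this crude extension leaves gains of 15 at 4.1~meV and 13 at 9.9~meV. The gain is thus about ten or more throughout the range from 4~meV to 0.2~eV.

The argument does not need a narrow boson. Suppose that $\chi^2e^{-\mu r}$ is replaced by $\int e^{-\mu r}dw(m)$, where $w$ is a positive spectral measure \cite{Banks} supported above 20~meV. Since $F_1$ is linear in $w$ and positive for each mass,
\begin{equation}
\int\frac{dw(m)}{\chi_{\max}^2(m)}<1 ,
\end{equation}
with $\chi^2_{\max}$ the right-hand side of Eq.~(\ref{eq:curve}).

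Finally, consider a vector boson with arbitrary couplings. In terms of the number densities of the particles, its source density is
\begin{equation}
\sum_i g_in_i=-\frac{g_e}{e}\rho+(g_e+g_p)n_p+g_nn_n .
\end{equation}
As in Section~\ref{sec:force}, $\rho$ may be replaced by $-\epsilon_0\mu^2\phi$, up to local terms that give no signal. Tungsten has $n_p=4.68\times10^{30}~{\rm m}^{-3}$ and $n_n/n_p=1.49$. Ref.~\cite{Tan} bounds its effective source density by $(4\pi G/\hbar c)^{1/2}\varrho$, so at 4.1~meV
\begin{equation}
|\eta g_e+(g_e+g_p)+1.49\,g_n|<6.7\times10^{-19},
\label{eq:general}
\end{equation}
where $\eta=\epsilon_0\mu^2U_{\rm W}/(en_p)\approx1.1\times10^{-13}$.

Take $g_n=0$. Unless $-2\eta<(g_e+g_p)/g_e<0$, the left-hand side is at least $\eta|g_e|$. Then $|g_e|<6.3\times10^{-6}$, and Eq.~(\ref{eq:general}) gives the same limit on $|g_p|$. Our bound on $|g_eg_p|$ at this mass therefore holds for every ratio $g_p/g_e$ outside an interval of width $2\eta$. To evade it, the atom must carry a small nonzero charge tuned to cancel the inner potential of tungsten.

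\section{Scope for tighter bounds}
\label{sec:scope}

\subsection{Improved measurements}

The signal depends on $\Delta U$ and not on density. Light test bodies would therefore reduce the Newtonian background much more than they reduce the signal.

Eq.~(\ref{eq:main}) also holds when $\phi_2$ is produced by biased electrodes buried under the shield. The source would then be known accurately and could be modulated without moving parts. If the force sensitivity and shielding of Ref.~\cite{Chen} were maintained, a contrast of 100~V would lower the bound (\ref{eq:curve}) by a factor of 14.

Spectroscopy is unlikely to catch up at the lowest masses. Ref.~\cite{JPS} considers future measurements of circular states up to $n=44$ with an error of 0.1~Hz. By Eq.~(\ref{eq:circ}), one such line would reach $\chi^2\approx10^{-11}(1~{\rm eV}/m)^2$. This would surpass Eq.~(\ref{eq:curve}), but at 4.1~meV it would still be about a thousand times weaker than Eq.~(\ref{eq:best}).

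\subsection{Improved material data}

Better inner potentials could strengthen the bounds without any new force measurement. For example, $U_{\rm Au}=29$~V, $U_{\rm Si}=13$~V and $U_{\rm sap}=17$~V would lower the bound (\ref{eq:curve}) by a factor of three. A value for the contrast between platinum and glue would allow the whole exclusion curve of Ref.~\cite{Lee} to be converted through Eq.~(\ref{eq:map}).

\section{Summary and conclusions}
\label{sec:conc}

Neutral matter sources a kinetically mixed boson with an effective charge density $-\epsilon_0\mu^2\phi$, and conducting shields do not remove the resulting force. Existing searches for non-Newtonian gravity therefore constrain a model that was thought to evade them. The bounds improve on hydrogen spectroscopy by a factor of $8\times10^4$ at 4.1~meV, and by about ten or more up to 0.2~eV.

These bounds rely on inner potentials taken from the literature, not measured on the actual test bodies. Eqs.~(\ref{eq:map}) and (\ref{eq:F1}) show how they scale with those inputs. We obtain no improvement above about 0.7~eV, where spectroscopy remains the better test of the static force.

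\appendix

\section{The spectroscopic bound at low mass}
\label{app:H}

In atomic units the NP potential in hydrogen is
\begin{equation}
-\chi^2\frac{e^{-Cr}}{r}=-\frac{\chi^2}{r}+\chi^2C-\frac{\chi^2C^2r}{2}+\dots,
\end{equation}
with $C=2.682\times10^{-4}\,m/{\rm eV}$. The first term is absorbed into the fine structure constant, and the second cancels in transition frequencies. A circular state has $\langle r\rangle=n(n+\tfrac12)$. The third term therefore shifts the interval from $n$ to $n+1$ by
\begin{equation}
\Delta^{\rm NP}=-\chi^2C^2\left(n+\tfrac34\right).
\label{eq:circ}
\end{equation}
The next term in the expansion reduces this shift, so neglecting it favours spectroscopy in our comparison.

As in Ref.~\cite{JPS}, we assign the measurement of De~Vries \cite{DeVries} to $n=27$, for which the interval is $4.812\times10^{-5}$ atomic units. The Rydberg frequency ${\cal R}$ inferred from it changes by
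\begin{equation}
\delta{\cal R}/{\cal R}=-0.0415\,\chi^2\,(m/{\rm eV})^2 .
\end{equation}
The corresponding change for low-lying states is negligible.

De~Vries found ${\cal R}=3\,289\,841\,960\,306(69)$~kHz. The 1s--2s and 2s--6p intervals give $3\,289\,841\,960\,248.5(4.2)$~kHz \cite{Maisenbacher}. The relative difference is $(1.75\pm2.10)\times10^{-11}$. At two standard deviations $\delta{\cal R}/{\cal R}>-2.45\times10^{-11}$, which gives Eq.~(\ref{eq:Hbound}).

Optical transitions to $n=20$ and 24 \cite{Scheidegger} shift by at most $2\times10^{11}\chi^2(m/{\rm eV})^2$~Hz, since $\langle r\rangle\le3n^2/2$. With errors at the kHz level, they are more than ten times less sensitive.

\section{The NP force in closed form}
\label{app:sphere}

Let the upper surface of the source be the plane $\zeta=0$. The pattern occupies $-d-D<\zeta<-d$. For sectors of equal width, the first harmonic of $\phi_2$ in this layer is $(2\Delta U/\pi)\cos qx$, with $\Delta U=U_{\rm Au}-U_{\rm Si}$.

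Define $\Psi=\int Y\phi_2\,d^3y$, so that $(\mu^2-\nabla^2)\Psi=\phi_2$. For this harmonic the Green function in $\zeta$ is $e^{-\kappa|\zeta-\zeta'|}/2\kappa$. Above the pattern,
\begin{equation}
\Psi=\frac{\Delta U}{\pi\kappa^2}\,(1-e^{-\kappa D})\,e^{-\kappa(\zeta+d)}\cos qx .
\label{eq:Psi}
\end{equation}

Inside the sphere $(\nabla^2-\mu^2)\Psi=0$. The average of $\Psi$ over a concentric shell of radius $r$ is therefore $\Psi_c\sinh(\mu r)/(\mu r)$, where $\Psi_c$ is its value at the centre, $\zeta=z+R$. Its integral over a ball of radius $a$ is $4\pi\Psi_cI(\mu a)/\mu^3$, with $I(u)=u\cosh u-\sinh u$. Eq.~(\ref{eq:main}) becomes
\begin{equation}
E_{12}=4\pi\chi^2\epsilon_0\,\mu\,\Psi_c\,I(\mu R)\left[(1-f)U_{\rm Au}+fU_{\rm sap}\right],
\label{eq:Esphere}
\end{equation}
where $f=I(\mu R-\mu t)/I(\mu R)$. The normal force is $-\partial E_{12}/\partial z=\kappa E_{12}$.

The derivative of $e^{-u}I(u)$ is $e^{-u}(\sinh u-ue^{-u})>0$. Hence $f\le e^{-\mu t}$, and the bracket in Eq.~(\ref{eq:Esphere}) is at least $U_t$. Also,
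\begin{equation}
I(u)=\tfrac12(u-1)e^u+\tfrac12(u+1)e^{-u}>\tfrac12(u-1)e^u .
\end{equation}
Inserting these two inequalities and Eq.~(\ref{eq:Psi}) into $\kappa E_{12}$ gives Eq.~(\ref{eq:F1}). For $q\to0$ and $\mu R\gg1$, the full force difference $\pi F_1/2$ reproduces Eq.~(2) of Ref.~\cite{Chen} under the substitution (\ref{eq:map}).

We have treated the pattern as infinitely wide, whereas the ring extends $100~\mu$m to either side of the sphere. A strip at lateral distance $y$ contributes with weight $K_0(\kappa\sqrt{y^2+h^2})$, where $K_0$ is the modified Bessel function and $h\approx R$. The missing fraction of the integral is below 2\% at 20~meV and falls exponentially with increasing mass.

\begin{thebibliography}{99}
\bibitem{Karshenboim} S. G. Karshenboim, Phys. Rev. Lett. {\bf 104}, 220406 (2010); Phys. Rev. D {\bf 82}, 073003 (2010).
\bibitem{JaeckelRoy} J. Jaeckel and S. Roy, Phys. Rev. D {\bf 82}, 125020 (2010).
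\bibitem{JPS} M. P. A. Jones, R. M. Potvliege and M. Spannowsky, Phys. Rev. Research {\bf 2}, 013244 (2020), arXiv:1909.09194.
\bibitem{Delaunay2023} C. Delaunay \emph{et al.}, Phys. Rev. Lett. {\bf 130}, 121801 (2023).
\bibitem{Potvliege2025} R. M. Potvliege, \emph{Spectroscopy of light atoms and bounds on physics beyond the standard model}, arXiv:2412.16315.
\bibitem{DKS} C. Delaunay, J.-P. Karr and Y. Soreq, \emph{Atomic spectroscopy probes of new physics}, arXiv:2602.20750.
\bibitem{Maisenbacher} L. Maisenbacher \emph{et al.}, \emph{Sub-part-per-trillion test of the Standard Model with atomic hydrogen}, Nature (2026), arXiv:2602.14980.
\bibitem{Holdom} L. B. Okun, Sov. Phys. JETP {\bf 56}, 502 (1982); B. Holdom, Phys. Lett. B {\bf 166}, 196 (1986).
\bibitem{Bethe} H. Bethe, Ann. Phys. (Leipzig) {\bf 87}, 55 (1928).
\bibitem{Cavendish} E. R. Williams, J. E. Faller and H. A. Hill, Phys. Rev. Lett. {\bf 26}, 721 (1971); D. F. Bartlett and S. L\"ogl, Phys. Rev. Lett. {\bf 61}, 2285 (1988).
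\bibitem{Kroff} D. Kroff and P. C. Malta, Phys. Rev. D {\bf 102}, 095015 (2020).
\bibitem{CaputoEssig} A. Caputo and R. Essig, \emph{The dark photon: a 2026 perspective}, arXiv:2603.08430.
\bibitem{ALPS} K. Ehret \emph{et al.}, Phys. Lett. B {\bf 689}, 149 (2010).
\bibitem{Solar} H. An, M. Pospelov and J. Pradler, Phys. Lett. B {\bf 725}, 190 (2013).
\bibitem{Tan} W.-H. Tan \emph{et al.}, Phys. Rev. Lett. {\bf 124}, 051301 (2020).
\bibitem{Long} J. C. Long \emph{et al.}, Nature {\bf 421}, 922 (2003). The interval used here is given in arXiv:hep-ph/0210004.
\bibitem{Geraci} A. A. Geraci, S. J. Smullin, D. M. Weld, J. Chiaverini and A. Kapitulnik, Phys. Rev. D {\bf 78}, 022002 (2008).
\bibitem{Chen} Y.-J. Chen, W. K. Tham, D. E. Krause, D. L\'opez, E. Fischbach and R. S. Decca, Phys. Rev. Lett. {\bf 116}, 221102 (2016), arXiv:1410.7267.
\bibitem{KM} G. L. Klimchitskaya and V. M. Mostepanenko, Eur. Phys. J. C {\bf 75}, 164 (2015), arXiv:1503.04982.
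\bibitem{Auslender2024} A. Auslender, N. Pandey, A. Kohn and O. Di\'eguez, Ultramicroscopy {\bf 255}, 113862 (2024).
\bibitem{Reimer} L. Reimer and H. Kohl, \emph{Transmission Electron Microscopy}, 5th ed. (Springer, New York, 2008), Chap.~3. For tungsten, K. H. Gaukler and R. Schwarzer, Optik {\bf 33}, 215 (1971).
\bibitem{Doyle} P. A. Doyle and P. S. Turner, Acta Crystallogr. A {\bf 24}, 390 (1968).
\bibitem{Silicon} Y. C. Wang \emph{et al.}, Appl. Phys. Lett. {\bf 70}, 1296 (1997); P. Kruse \emph{et al.}, Ultramicroscopy {\bf 106}, 105 (2006).
\bibitem{Auslender2019} A. Auslender, M. Halabi, G. Levi, O. Di\'eguez and A. Kohn, Ultramicroscopy {\bf 198}, 18 (2019).
\bibitem{Kapner} D. J. Kapner \emph{et al.}, Phys. Rev. Lett. {\bf 98}, 021101 (2007).
\bibitem{Lee} J. G. Lee, E. G. Adelberger, T. S. Cook, S. M. Fleischer and B. R. Heckel, Phys. Rev. Lett. {\bf 124}, 101101 (2020).
\bibitem{Banks} H. Banks and M. McCullough, Phys. Rev. D {\bf 103}, 075018 (2021).
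\bibitem{DeVries} J. C. De Vries, Ph.D. thesis, Massachusetts Institute of Technology (2002).
\bibitem{Scheidegger} S. Scheidegger and F. Merkt, Phys. Rev. Lett. {\bf 132}, 113001 (2024).
\end{thebibliography}

\end{document}
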